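\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\rr}{{R^\times}}
\newcommand{\tors}{\mathrm{Tor}_1^{\z}}
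\newcommand{\ind}{\mathrm{ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\arr}{\rightarrow}
\newcommand{\mt}{\mapsto}
\newcommand{\se}{\subseteq}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Bloch-Wigner sequence and small residue fields]
{The Bloch-Wigner exact sequence over local rings with small residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the integral Bloch-Wigner exact sequence for every commutative
local ring whose residue field has at least three elements. It was known
when the residue field has more than nine elements, with the orders $16$ and
$32$ excluded in general. The new bound is sharp: the sequence fails for a
regular local ring with residue field $\F_2$. The proof uses the rank
filtration of $K$-theory in place of homology stability.
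\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Bloch-Wigner exact sequence describes two $K$-groups by means of one
explicit homomorphism. It goes back to work of Bloch and Wigner on
algebraically closed fields of characteristic zero (see \cite{DS}). For an
arbitrary infinite field $F$, Suslin \cite{Sus} put it in the form
\[
0 \arr \tors(\mu(F),\mu(F))^\sim \arr K_3^\ind(F) \arr \ppp(F)
\overset{\lambda}{\arr} (F^\times\otimes F^\times)_\sigma \arr K_2(F) \arr 0 .
\]
Here $K_3^\ind$ is the quotient of $K_3$ by the symbols $\{a,b,c\}$, and
$(A\otimes A)_\sigma$ is the quotient of $A\otimes A$ by the elements
$a\otimes b+b\otimes a$. The pre-Bloch group $\ppp$ has a generator $[a]$
whenever $a$ and $1-a$ are units, and a relation
\begin{equation}\label{five}
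[a]-[b]+\bigg[\frac{b}{a}\bigg]-\bigg[\frac{1-a^{-1}}{1-b^{-1}}\bigg]
+\bigg[\frac{1-a}{1-b}\bigg]=0
\end{equation}
whenever $a,1-a,b,1-b,a-b$ are units. One has $\lambda[a]=a\otimes(1-a)$, and
the kernel of $\lambda$ is the Bloch group $B$. Finally, $\mu$ is the group of
roots of unity, and $\tors(\mu,\mu)^\sim$ is the non-split extension of
$\tors(\mu,\mu)$ by $\z/2$ if $\mu$ has an element of order two, and
$\tors(\mu,\mu)$ otherwise.

Hutchinson \cite{H13} treated finite fields, and Mirzaii and Mokari
\cite{M11}, \cite{MM} treated rings with many units. For a local ring $R$
with residue field $k$, Mirzaii \cite[Theorem~6.1]{M17} obtained the
sequence when $|k|>9$ and $|k|\neq 16,32$, the last two values being allowed
for domains and for algebras over a field. Mirzaii and Torres P\'erez
\cite{MT} proved a related sequence for $\mathrm{PGL}_2$ of a local domain.
It gives a comparison with $K_3^\ind(R)$ after inverting $2$, provided that
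$|k|\neq 2,3,4,8$.

The relations \eqref{five} exist only if $|k|\geq 4$. Cuitun Coronado and
Hutchinson \cite{CH} defined a pre-Bloch group for all rings, which is the
above group for local rings with $|k|\geq 4$. We use their definition
(see Section~\ref{sec-hom}). For $|k|=3$ their group is still generated by the
elements $[a]$, and presentations for $|k|=2,3$ are given in \cite{HF2},
\cite{HF3}. In the introduction of \cite{CH} they ask whether Suslin's
description of $K_3^\ind$ holds for all local rings.

In this article we remove every restriction on the residue field except
$k\neq\F_2$. More precisely, we prove (Theorem~\ref{main}) that for any local
ring with $|k|\geq 3$ there is a natural exact sequence
\[
T_R \arr K_3^\ind(R) \arr \ppp(R) \overset{\lambda}{\arr}
(\rr\otimes\rr)_\sigma \arr K_2(R) \arr 0,
\]
in which $T_R$ is, as in \cite{M17}, an extension
\[
0 \arr \tors(\mu(R),\mu(R))_\sigma \arr T_R \arr
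H_1(\Sigma_2,\mu_{2^\infty}(R)\otimes\mu_{2^\infty}(R)) \arr 0 .
\]
If some homomorphism from $R$ to a field is injective on $\mu(R)$, for
instance if $R$ is a domain, we obtain the exact sequence
\[
0 \arr \tors(\mu(R),\mu(R))^\sim \arr K_3^\ind(R) \arr B(R) \arr 0 .
\]
Thus the question of \cite{CH} on $K_3^\ind$ has a positive answer for all
local domains with $|k|\geq 4$. (For $|k|\leq 3$ the Bloch group of \cite{CH}
is defined differently. For us $B(R)$ is always the kernel of $\lambda$.)

Neither hypothesis can be dropped. For $R=\F_2[s,t]_{(s,t)}$ the group $B(R)$
is not a quotient of $K_3^\ind(R)$ (Example~\ref{ex-F2}). For dual numbers over
suitable finite fields, $T_R\arr K_3^\ind(R)$ is not injective
(Example~\ref{ex-dual}). When $k=\F_2$ we still get the sequences with
$\ppp(R)$ replaced by a natural quotient, which we do not determine. We do not
consider semilocal rings.

The restrictions in \cite{M17} come from the homology of affine groups and
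from the need for many points in general position. We avoid the first
difficulty by using the rank filtration of Quillen \cite{Q} and Rognes
\cite{Rog}, as Lee and Szczarba \cite{LS2} used Quillen's filtration for
$K_3(\z)$. This leads to homology with coefficients in the Steinberg modules
$\St_n$. The main point is then that
\[
H_2(\GL_2(R)\times\GL_1(R),\St_2)\arr H_2(\GL_3(R),\St_3)
\]
is surjective. To prove this we overcome the second difficulty by allowing
points of the plane to be collinear, as long as collinearity over $k$ implies
collinearity over $R$. The complex of such configurations is $3$-acyclic as
soon as $|k|\geq 3$.

The use of products of Steinberg modules to control their homology comes from
Miller, Nagpal and Patzt \cite{MNP} and from Galatius, Kupers and
Randal-Williams \cite{GKRW}; see also \cite{KRS}. For infinite fields,
counterparts of our computations in ranks two and three are in \cite{GKRW}.
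The use of stable homotopy to handle the torsion term is due to Suslin
\cite[\S5]{Sus}.

Throughout, $R$ is a commutative local ring with maximal ideal $\mmm$ and
residue field $k$, and no condition is put on $k$ unless one is stated. We
write $\GL_n$ for $\GL_n(R)$. Homology has integral coefficients if no others
are shown. Naturality refers to all ring homomorphisms between local rings,
not only the local ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Steinberg module of a local ring}\label{sec-st}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $V$ be a free $R$-module of rank $n\geq 1$. The reduction of a direct
summand $W$ is its image $\overline{W}$ in $V/\mmm V$. A \emph{point} is a
summand $\lan v\ran$ of rank one. A set of points with linearly independent
reductions is a \emph{partial frame}, and a \emph{frame} if it has $n$
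elements. The partial frames form a simplicial complex $\Bb(V)$. It is the
independence complex of a matroid of rank $n$, so its reduced homology is
concentrated in degree $n-1$.

Let $\TT(V)$ be the order complex of the poset of nonzero proper summands of
$V$. Put $\St(V):=\tilde H_{n-2}(\TT(V))$ and $\St_n:=\St(R^n)$. This is a
subgroup of the free abelian group on the complete flags, and $\St_1=\z$. An
ordered frame has an apartment class
\[
[x_1,\dots,x_n]:=\sum_{\pi\in\Sigma_n}\mathrm{sign}(\pi)\,
(x_{\pi(1)}\subset x_{\pi(1)}+x_{\pi(2)}\subset\cdots)\in\St(V),
\]
which we also write as $[v_1,\dots,v_n]$ if $x_i=\lan v_i\ran$. The following
lemma is known (see Scalamandre \cite{Sca}). We include a short proof.

\begin{lem}\label{ST}
The reduced homology of $\TT(V)$ is concentrated in degree $n-2$, and $\St(V)$
is generated by the apartment classes.
\end{lem}
\begin{proof}
We use induction and assume $n\geq 2$. Let $\Bb'$ be the $(n-2)$-skeleton of
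$\Bb(V)$. Let $Z$ be the subcomplex of the join $\Bb'*\TT(V)$ formed by the
simplices $\sigma\cup\{W_0\subset\dots\subset W_p\}$ such that every point of
$\sigma$ lies in every $W_i$.

Filter the chains of $(Z,\TT(V))$ by $|\sigma|$. The graded pieces are sums of
augmented chain complexes of posets with a least element, the span of
$\sigma$. Hence $\tilde H_*(Z)=\tilde H_*(\TT(V))$. Filter the chains of
$(Z,\Bb')$ by the corank of $W_0$. The piece belonging to a summand $W_0$ of
rank $r$ is $\tilde C_*(\Bb(W_0))\otimes\tilde C_*(\TT(V/W_0))$ shifted by two.
Its homology lies in degree $(r-1)+(n-r-2)+2=n-1$.

So $\tilde H_i(\Bb')\arr\tilde H_i(\TT(V))$ is surjective for $i\leq n-2$. The
source vanishes for $i<n-2$, and for $i=n-2$ it is generated by boundaries of
frames. The same argument, applied to the subsets of one frame and their
spans, shows that the boundary of this frame goes to its apartment class up to
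sign.
\end{proof}

Shuffling flags defines a product
$\St(W)\otimes\St(W')\arr\St(W\oplus W')$, which concatenates apartment
classes. For a summand $W$ of rank $0<r<n$, discarding the flags that do not
contain $W$ defines a map
\[
\res_W:\St(V)\arr\St(W)\otimes\St(V/W).
\]
It kills $[x_1,\dots,x_n]$ unless $W$ is spanned by some of the $x_i$. If
$W=x_1+\dots+x_r$, it sends this class to
$[x_1,\dots,x_r]\otimes[x_{r+1},\dots,x_n]$.

Presentations like the next one go back to Lee and Szczarba \cite{LS1} and
Bykovskii \cite{Byk}. See Xu \cite{Xu} for recent related results.

\begin{prp}\label{pres}
The group $\St(V)$ is presented by the generators $[x_1,\dots,x_n]$, one for
each ordered frame, and the following relations: interchanging two entries
changes the sign, and for every basis $v_1,\dots,v_n$,
\begin{equation}\label{three}
[v_1,v_2,v_3,\dots]=[v_1+v_2,v_2,v_3,\dots]+[v_1,v_1+v_2,v_3,\dots].
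\end{equation}
\end{prp}
\begin{proof}
Let $A(V)$ be the group so presented. Concatenation gives products
$A(W)\otimes A(W')\arr A(W\oplus W')$. Relation \eqref{three} holds in $\St_2$
and hence, by taking products, in $\St(V)$. So we have a surjection
$A(V)\arr\St(V)$. We prove its injectivity by induction on $n$, the case $n=1$
being clear.

Fix a point $o$. The \emph{support} of a frame is its smallest subset whose
span has a reduction containing $\bar o$. Let $A^r$ be the subgroup of $A(V)$
generated by the frames with support of size at least $r$. Thus $A^1=A(V)$.

Let $r<n$. For each summand $W$ of rank $r$ with $\bar o\se\overline{W}$, choose
a complement $W'$, and let $G(W)\se A(W)$ be generated by the frames of $W$
that equal their support. We claim that the product map
\[
\textstyle\bigoplus_W G(W)\otimes A(W')\arr A^r/A^{r+1}
\]
is surjective. Consider a basis $v_1,\dots,v_n$ with support $v_1,\dots,v_r$,
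spanning $W$. Let $i\leq r<j$, $u\in\rr$ and $w=v_j+uv_i$. Then
\[
[\dots,v_i,\dots,v_j,\dots]
=[\dots,w,\dots,v_j,\dots]+[\dots,v_i,\dots,w,\dots],
\]
and the first frame on the right has support of size $r+1$. So modulo
$A^{r+1}$ we may replace $v_j$ by $w$. Every element of $R$ is a sum of units,
so we can move all $v_j$ with $j>r$ into $W'$. This proves the claim.

Now let $z\in A^r$ vanish in $\St(V)$, and write $z\equiv\sum z_W$ modulo
$A^{r+1}$, with $z_W\in G(W)\otimes A(W')$. The map $\res_W$ kills $A^{r+1}$
and all $z_{W_1}$ with $W_1\neq W$. By induction, and because Steinberg
modules are free abelian groups, it is injective on $G(W)\otimes A(W')$. Hence
all $z_W$ vanish and $z\in A^{r+1}$. It follows that the kernel of
$A(V)\arr\St(V)$ lies in $A^n$.

For a basis with sum $v=v_1+\dots+v_n$ we have in $A(V)$
\begin{equation}\label{circuit}
[v_1,\dots,v_n]=\sum_{i=1}^n[v_1,\dots,v_{i-1},v,v_{i+1},\dots,v_n].
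\end{equation}
Indeed, put $v'=v-v_n$. By induction the left side is
$\sum_{i<n}[\dots,v',\dots,v_n]$, with $v'$ in the $i$-th place. By
\eqref{three} this equals
$\sum_{i<n}[\dots,v,\dots,v_n]+\sum_{i<n}[\dots,v',\dots,v]$, and the last sum
is $[v_1,\dots,v_{n-1},v]$, again by induction.

A frame with support of size $n$ comes from a basis with $\lan v\ran=o$. So
\eqref{circuit} shows that $z=\sum_H\res_H(z)\cdot[o]$ for all $z\in A^n$. Here
$H$ runs over the complements of $o$, and $\res_H(z)\in\St(H)=A(H)$. If $z$
vanishes in $\St(V)$, we conclude that $z=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex of flat configurations}\label{sec-flat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $V=R^3$, and a \emph{line} is a summand of rank two. Two points
$x,y$ with distinct reductions span a line $xy$. Two lines with distinct
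reductions meet in a point. We say that a point $x$ is \emph{near} a line
$\ell$ if $\bar x\se\bar\ell$.

A finite set of points is \emph{flat} if its points have distinct reductions,
and any three of them with collinear reductions are collinear. The flat sets
are the simplices of a simplicial complex $X$.

If $\{a,b,c,d\}$ is flat and contains no collinear triple, we call it a
\emph{quadrangle}. Its \emph{diagonal points} are $ab\cap cd$, $ac\cap bd$ and
$ad\cap bc$. Each of them is near exactly two of the six sides, and lies on
these two. So adding one diagonal point to a quadrangle gives a flat set.

We use the standard method of bad simplices (cf.\ \cite[\S2]{HV}) in the
following form. The condition $\tilde H_{-1}=0$ means that a complex has a
vertex.

\begin{lem}\label{bad}
Let $Y$ be a simplicial complex, and let $\sigma\mt b(\sigma)\se\sigma$ be an
inclusion-preserving map on its simplices with $b\circ b=b$. Put
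$Y_b=\{\sigma: b(\sigma)=\emptyset\}$, and for $\tau=b(\tau)\neq\emptyset$ put
\[
G_\tau=\{\rho:\ \rho\cap\tau=\emptyset,\ \rho\cup\tau\in Y,\
b(\rho\cup\tau)=\tau\}.
\]
If $\tilde H_j(G_\tau)=0$ for all such $\tau$ and all $j\leq d-|\tau|$, then
$H_i(Y,Y_b)=0$ for $i\leq d$.
\end{lem}
\begin{proof}
Removing a vertex from $\sigma$ makes $b(\sigma)$ smaller if the vertex belongs
to $b(\sigma)$, and leaves it unchanged otherwise. So the filtration of the
relative chains by $|b(\sigma)|$ has associated graded complex
$\bigoplus_\tau\tilde C_{*-|\tau|}(G_\tau)$.
\end{proof}

Let $D$ be a set of points of a line $\ell$. We denote by $X(\ell,D)$ the
complex of flat sets $\rho$ with no point near $\ell$ such that
$ww'\cap\ell\in D$ for all distinct $w,w'\in\rho$.

\begin{lem}\label{affine}
If $D$ contains three points with distinct reductions and $|k|\geq 3$, then
$X(\ell,D)$ is connected and simply connected.
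\end{lem}
\begin{proof}
Choose coordinates in which $\ell=R^2\times 0$ and the three points are
generated by $f_1=e_1$, $f_2=e_2$ and $f_3=e_1+e_2$. The vertices
$\lan(a,b,1)\ran$ are identified with the elements $(a,b)$ of $R^2$. Call
$v\in R^2$ admissible if it generates a member of $D$. The complex is
invariant under translations, and $\{0,v\}$ is an edge if and only if $v$ is
admissible. Moreover $\{0,v,v+w\}$ is a triangle if and only if $v,w,v+w$ are
admissible and $v,w$ either form a basis or generate the same point.

Let $\Gamma$ be the group with a generator $g(v)$ for each admissible $v$, and
with the relations $g(v)g(-v)=1$ and $g(v)g(w)=g(v+w)$, the latter for each
triangle $\{0,v,v+w\}$. Edge paths from $0$ are words in the $g(v)$, and the
relations are the elementary homotopies. So we must show that the surjection
$\Gamma\arr R^2$, $g(v)\mt v$, is injective. The triangle condition is
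symmetric in $v$ and $w$, so $g(v)$ and $g(w)$ commute when it holds.

The full subcomplex on $Rf_i$ is a join of $|k|\geq 3$ nonempty discrete sets,
so it is simply connected. Hence $u\mt g(uf_i)$, $u\in\rr$, extends to a
homomorphism $h_i:R\arr\Gamma$. For a unit $u$ we have $h_3(u)=h_1(u)h_2(u)$.
If $u,u',u+u'$ are units, then computing $h_3(u+u')$ in two ways gives
\[
h_1(u)h_2(u)h_1(u')h_2(u')=h_1(u)h_1(u')h_2(u)h_2(u').
\]
So $h_2(u)$ commutes with $h_1(u')$. For fixed $u$ these elements $u'$ generate
the additive group $R$, because $|k|\geq 3$. Therefore $h_1(R)$ and $h_2(R)$
commute, and $h(a,b)=h_1(a)h_2(b)$ is a homomorphic section of
$\Gamma\arr R^2$. Its image contains $h_3(R)$.

For any admissible $v$, two of the $f_i$, say $f_i$ and $f_j$, have reductions
not proportional to that of $v$. Then $v=uf_i+u'f_j$ with units $u,u'$, and
$g(v)=h_i(u)h_j(u')$. Thus $h$ is surjective.
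\end{proof}

For a flat set $\tau$ of at least two points of a line $\ell$, let $D_\tau$
consist of $\tau$ and of all points of $\ell$ whose reduction is not that of a
point of $\tau$. Every point of $\bar\ell$ lifts to $D_\tau$. If no point of
$\rho$ is near $\ell$, then $\rho\cup\tau$ is flat if and only if
$\rho\in X(\ell,D_\tau)$.

\begin{thm}\label{acyclic}
If $|k|\geq 3$, then $\tilde H_i(X)=0$ for $i\leq 3$.
\end{thm}
\begin{proof}
Let $o$ be a point, and let $\sigma$ be a flat set with no point of reduction
$\bar o$. Group the points $y\in\sigma$ according to the line $\bar o\bar y$ of
$k^3$. We call the classes with at least two elements \emph{blocks}, and denote
their union by $b_o(\sigma)$. By flatness each block lies on a line, and $o$ is
near this line. If $b_o(\sigma)=\emptyset$, then $\sigma\cup\{o\}$ is flat.

\smallskip
\emph{Step 1. The link $Y$ of a vertex $x$ satisfies $\tilde H_i(Y)=0$ for
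$i\leq 2$.}
Choose $o$ with $\bar o\neq\bar x$. First let $b(\sigma)$ be the set of points
of $\sigma$ near $xo$, and put $Y'=Y_b$. If $\tau=b(\tau)\neq\emptyset$, then
$\tau\cup\{x\}$ lies on a line $\ell$ with the same reduction as $xo$, and
$G_\tau=X(\ell,D_{\tau\cup\{x\}})$. By Lemmas \ref{bad} and \ref{affine},
$H_i(Y,Y')=0$ for $i\leq 2$.

Next apply Lemma~\ref{bad} to $Y'$ and $b_o$, with $d=2$. Only the case
$|\tau|\leq 3$ matters. Then $\tau$ is a single block on a line $\ell$, and $x$
is not near $\ell$. If $|\tau|=3$, take $y\in\tau$ and a point $w$ of $xy$ with
$\bar w\neq\bar x,\bar y$. Then $w$ is a vertex of $G_\tau$.

If $\tau=\{y,z\}$, we must show that $G_\tau$ is connected. Choose coordinates
in which $y,z,x$ are generated by $e_1,e_2,e_3$ and $\bar o$ by $e_1+e_2$. The
vertices of $G_\tau$ are the affine points $(a,b)$ with $a,b\in\rr\cup\{0\}$
and $\bar a\neq\bar b$. For units $a,b$ with $\bar a\neq\bar b$, the pairs
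\[
\{(a,0),(b,0)\},\qquad \{(a,b),(a,0)\},\qquad \{(a,b),(0,b)\}
\]
are edges of $G_\tau$. Since $k^\times$ has at least two elements, these edges
connect all vertices.

Hence $H_i(Y,Y'_{b_o})=0$ for $i\leq 2$. The cone over $Y'_{b_o}$ with apex $o$
lies in $Y$, and Step~1 follows.

\smallskip
\emph{Step 2.}
Fix any point $o$. Let $b(\sigma)$ be the set of points of $\sigma\in X$ with
reduction $\bar o$, and put $X'=X_b$. Here every $G_\tau$ is the link of a
vertex. So $H_i(X,X')=0$ for $i\leq 3$, by Step~1.

Now apply Lemma~\ref{bad} to $X'$ and $b_o$, with $d=3$. If $\tau$ is a single
block on a line $\ell$, then $G_\tau=X(\ell,D)$, where $D$ is obtained from
$D_\tau$ by removing the points of reduction $\bar o$. The points of $D$ have
$|k|\geq 3$ distinct reductions, so Lemma~\ref{affine} applies. The only other
case with $|\tau|\leq 4$ is that of two blocks $\{y,z\}$ and $\{y',z'\}$. Then
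$\tau$ is a quadrangle, and its diagonal point $yy'\cap zz'$ is a vertex of
$G_\tau$.

Hence $H_i(X,X'_{b_o})=0$ for $i\leq 3$. The cone over $X'_{b_o}$ with apex $o$
lies in $X$, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homology of general linear groups with Steinberg coefficients}
\label{sec-hom}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $C_l$ be the free abelian group on the ordered $(l+1)$-tuples of points of
$R^2$ with distinct reductions, with the usual differential $\partial$. The
augmented complex $C_\bullet\arr\z$ is exact in degrees less than $|k|$
(\cite[Lemma~3.21]{H17}, \cite[Lemma~1.2]{M17}). Let $Z_2\se C_2$ be the group
of cycles. Following \cite{CH} we put
\[
\ppp(R):=H_0(\GL_2,Z_2).
\]
We denote the points $\lan ze_1+e_2\ran$, $\lan e_1+ze_2\ran$ and $\lan e_1\ran$
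by $z$, $1/z$ and $\infty$. If $a,1-a\in\rr$, then $[a]$ is the class of
$\partial(\infty,0,1,1/a)$. For $|k|\geq 3$ we have $Z_2=\partial C_3$, so the
elements $[a]$ generate $\ppp(R)$. For $|k|\geq 4$ we have
$Z_2=C_3/\partial C_4$, so \eqref{five} is a complete set of relations
(see \cite[\S1]{M17}).

If a group element $g$ fixes an element $m$ of a module, we write $g\otimes m$
for the resulting class in $H_1$. Let $T_2\se\GL_2$ be the diagonal subgroup.

\begin{lem}\label{rank2}
We have $H_0(\GL_2,\St_2)=0$. There is an isomorphism
$H_1(\GL_2,\St_2)\simeq\rr$ which sends $\diag(a,b)\otimes[e_1,e_2]$ to $b/a$.
There is a natural exact sequence
\[
H_2(T_2)\arr H_2(\GL_2,\St_2)\arr\ppp(R)\arr 0,
\]
whose first map is induced by the $T_2$-invariant element $[e_1,e_2]$.
\end{lem}
\begin{proof}
Consider the resolution $0\arr Z_2\arr C_2\arr C_1\arr\St_2\arr 0$, where
$(x,y)\mt[x,y]$. By Shapiro's lemma, its spectral sequence has
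$E^1_{0,q}=H_q(T_2)$, $E^1_{1,q}=H_q(\rr)$ and $E^1_{2,0}=\ppp(R)$. Each of the
three faces $C_2\arr C_1$ induces the inclusion of the scalar matrices in
$T_2$. So $d^1_{1,q}$ is induced by this inclusion and is injective. Hence
\[
E^2_{0,0}=0,\qquad E^2_{1,q}=0,\qquad E^2_{0,1}=T_2/\rr,\qquad
E^2_{2,0}=\ppp(R).
\]
It remains to see that $d^2_{2,0}=0$, that is, that $T_2/\rr$ injects into
$H_1(\GL_2,\St_2)$. Let $B_2$ be the upper triangular group. The inclusion
$\St_2\se C_0$ gives maps
\[
T_2\arr H_1(\GL_2,\St_2)\arr H_1(B_2)\arr T_2 .
\]
The composite is $(a,b)\mt(a/b,b/a)$, and its kernel is $\rr$.
\end{proof}

We turn to rank three, and write $G=\GL_3$. Let
\[
M:=\bigoplus_{\ell\oplus z=R^3}\St(\ell)
=\mathrm{Ind}_{\GL_2\times\GL_1}^{G}\St_2,
\]
and let $N$ be the kernel of the product $M\arr\St_3$. By Lemma~\ref{rank2}
and the K\"unneth formula, $H_0(G,M)=0$ and $H_1(G,M)\simeq\rr$.

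Let $\tilde M$ be the group with a generator $[x,y|z]$ for each ordered frame,
subject to $[y,x|z]=-[x,y|z]$. It maps onto $M$. By Proposition~\ref{pres} the
kernel $E$ is generated by the elements
\[
e(a,b,c|z):=[b,c|z]-[a,c|z]+[a,b|z],
\]
where $\{a,b,c\}$ is flat and collinear and $z$ is not near $ab$.

The group $\tilde M$ also maps onto the group $\FF$ of oriented frames, which
is the group of oriented $2$-chains of $X$ modulo collinear triples. The kernel
$L$ is generated by the elements
\[
t(z;x,y)=t(z;y,x):=[z,x|y]+[z,y|x],
\]
and the only relations among them are $t(x;y,z)+t(y;z,x)+t(z;x,y)=0$. In
particular $H_0(G,L)=\z/3$, and every $t(z;x,y)$ has class $1$. By
Proposition~\ref{pres} we have $\St_3=\tilde M/(E+L)$. With $S:=E\cap L$ we
thus get an exact sequence
\begin{equation}\label{SLN}
0\arr S\arr L\arr N\arr 0.
\end{equation}

We construct elements of $S$. For an oriented $3$-simplex $\sigma$ of $X$ that
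is not a quadrangle, define $r(\sigma)\in E$ as follows. If all four points are
collinear, put $r(\sigma)=0$. If exactly $a,b,c$ are collinear, put
$r(a,b,c,z)=e(a,b,c|z)$. For an oriented quadrangle $\sigma$ with a diagonal
point $p$, put $r_p(\sigma):=r(p*\partial\sigma)$, where $p\,*$ denotes the
cone. In every case the image of $r(\sigma)$ or $r_p(\sigma)$ in $\FF$ is
$\partial\sigma$. So for a quadrangle $\sigma=(a,b,c,d)$ we have
\[
\xi(a,b,c,d):=r_{ab\cap cd}(\sigma)-r_{ac\cap bd}(\sigma)\in S .
\]

\begin{lem}\label{xi}
The class of $\xi(a,b,c,d)$ generates $H_0(G,L)$. Consequently $H_0(G,N)=0$.
\end{lem}
\begin{proof}
Put $f(a,b,c,d)=[c,d|b]-[c,d|a]+[a,b|d]-[a,b|c]$. For $p=ab\cap cd$ we have
\begin{align*}
r_p(\sigma)&=e(p,c,d|b)-e(p,c,d|a)+e(p,a,b|d)-e(p,a,b|c)\\
&=f(a,b,c,d)+t(p;b,c)+t(p;a,d)-t(p;a,c)-t(p;b,d).
\end{align*}
The last four terms cancel in $H_0(G,L)$. Since $(a,c,d,b)$ has the same
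orientation as $\sigma$, the class of $\xi(a,b,c,d)$ is that of
\[
f(a,b,c,d)-f(a,c,d,b)=-t(d;b,c)-t(c;a,d)-t(b;a,d)-t(a;b,c).
\]
This class is $-4\in\z/3$. The second claim follows from \eqref{SLN}.
\end{proof}

\begin{lem}\label{H1L}
The map $H_1(G,L)\arr H_1(G,M)\simeq\rr$ is an isomorphism.
\end{lem}
\begin{proof}
Let $\GM_n$ be the group of monomial matrices and $H=\GL_1\times\GM_2$. The
above presentation of $L$ is an exact sequence
\[
0\arr\z[G/\GM_3]\arr\z[G/H]\arr L\arr 0 .
\]
Its first map induces the transfer on homology, which is multiplication by $3$
in degree zero. So $H_1(G,L)$ is the cokernel of the transfer
$H_1(\GM_3)\arr H_1(H)$.

The group $H_1(H)$ is generated by the matrices $\diag(u,1,1)$, $\diag(1,u,1)$
and the transposition $(2\,3)$. The transfer sends $(2\,3)$ to $(2\,3)$, and
$\diag(u,1,1)$ to $\diag(u,u^2,1)$. Therefore the homomorphism
\[
\rr\arr H_1(G,L),\qquad u\mt\diag(1,u,1)\otimes t(e_1;e_2,e_3),
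\]
is surjective. In $H_1(G,M)\simeq\rr$ the term $[e_1,e_2|e_3]$ contributes $u$
and the term $[e_1,e_3|e_2]$ contributes $1$. So the composite $\rr\arr\rr$ is
the identity.
\end{proof}

\begin{lem}\label{syz}
If $|k|\geq 3$, then $S$ is generated by the elements $\xi(a,b,c,d)$, and
$H_0(G,S)\arr H_0(G,L)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $S_0\se S$ be the subgroup generated by these elements. Modulo $S_0$ the
element $r_p(\sigma)$ does not depend on $p$. So $r$ extends to a homomorphism
from all oriented $3$-chains of $X$ to $E/S_0$. We claim that
$r(\partial\sigma)=0$ for every $4$-simplex $\sigma$. There are four cases.

(i) At least four points of $\sigma$ are collinear. If all five are, the claim
is trivial. Otherwise it is the identity $\partial\partial=0$ for the four
collinear points.

(ii) No four points are collinear, and there are two collinear triples. Then
$\sigma$ is a quadrangle together with a diagonal point, and the claim holds by
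definition.

(iii) $\sigma=\{a,b,c,y,z\}$, and $\{a,b,c\}$ is the only collinear triple. The
point $p=ab\cap yz$ is near no other line spanned by $\sigma$, so
$\sigma\cup\{p\}$ is a flat set of six points. We have
$\partial\sigma=\partial(p*\partial\sigma)$, and every simplex of
$p*\partial\sigma$ is of type (i) or (ii).

(iv) $\sigma=\{a,b,c,d,z\}$ has no collinear triple. We argue in the same way
with $p=ab\cap cd$. Every simplex of $p*\partial\sigma$ contains $\{p,a,b\}$ or
$\{p,c,d\}$, so it is of one of the previous types.

Now let $s\in S$. As an element of $E$, it equals $r(\gamma)$ for a chain
$\gamma$ made of $3$-simplices with exactly three collinear points. Since $s$
vanishes in $\FF$, the cycle $\partial\gamma$ involves only collinear triples.
An edge lies on a unique line, so $\partial\gamma$ is a sum of cycles, each
supported on one line. The full subcomplex of $X$ on the points of a line is a
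join of $|k|+1\geq 4$ nonempty discrete sets, so its $H_2$ vanishes. After
adding collinear $3$-simplices to $\gamma$ we may therefore assume that
$\partial\gamma=0$. By Theorem~\ref{acyclic}, $\gamma$ is a boundary. Hence
$s\in S_0$.

The group $G$ acts transitively on ordered quadrangles, and
\[
\xi(a,b,c,d)+\xi(a,c,d,b)+\xi(a,d,b,c)=0 .
\]
So $H_0(G,S)$ is a quotient of $\z/3$. It maps onto $H_0(G,L)=\z/3$ by
Lemma~\ref{xi}.
\end{proof}

\begin{thm}\label{St-hom}
{\rm (i)} For $n\geq 3$ we have $H_0(\GL_n,\St_n)=H_1(\GL_n,\St_n)=0$.

{\rm (ii)} If $|k|\geq 3$, then the product map
\[
H_2(\GL_2\times\GL_1,\St_2)\arr H_2(\GL_3,\St_3)
\]
is surjective.
\end{thm}
\begin{proof}
From $H_0(G,M)=0$ we get $H_0(G,\St_3)=0$. By Lemma~\ref{xi} we have the exact
sequence
\[
H_2(G,M)\arr H_2(G,\St_3)\arr H_1(G,N)\overset{\alpha}{\arr}H_1(G,M)
\arr H_1(G,\St_3)\arr 0 .
\]
The isomorphism of Lemma~\ref{H1L} factors through $\alpha$. So $\alpha$ is
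surjective, which proves (i) for $n=3$. If $|k|\geq 3$, then
$H_1(G,L)\arr H_1(G,N)$ is surjective by \eqref{SLN} and Lemma~\ref{syz}. So
$\alpha$ is injective, which proves (ii).

Let $n\geq 4$, let $M_n=\mathrm{Ind}_{\GL_{n-1}\times\GL_1}^{\GL_n}\St_{n-1}$,
and let $N_n$ be the kernel of the surjection $M_n\arr\St_n$. By induction and
the K\"unneth formula, $H_i(\GL_n,M_n)=0$ for $i\leq 1$. So it suffices to show
that $H_0(\GL_n,N_n)=0$. By Proposition~\ref{pres}, $N_n$ is generated by the
elements
\[
[x_1,\dots,x_{n-2},y]\otimes[z]+[x_1,\dots,x_{n-2},z]\otimes[y].
\]
Identify $x_{n-2}+y+z$ with $R^3$. Multiplication by $[x_1,\dots,x_{n-3}]$ is a
$\GL_3$-equivariant map $N\arr N_n$, and the displayed element lies in its
image. Since $H_0(\GL_3,N)=0$, this element vanishes in $H_0(\GL_n,N_n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rank filtration and the third {\it K}-group}\label{sec-rank}
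%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Q$ be the realization of Waldhausen's $S_\bullet$-construction \cite{Wal}
on the category of the modules $R^n$. In simplicial degree $p$ it is the nerve
of the groupoid of flags of summands $0=V_0\se\dots\se V_p$ with chosen
subquotients. Block sum $\oplus$ makes $Q$ an infinite loop space, and
$\pi_{i+1}(Q)=K_i(R)$.

Let $Q_n\se Q$ be defined by $\mathrm{rank}\,V_p\leq n$. Then $Q_0$ is a point,
which is a strict unit for $\oplus$, and $Q_m\oplus Q_n\se Q_{m+n}$. Let
$\DD(V)$ be the pointed simplicial set whose $p$-simplices, other than the
base point, are the flags $0=V_0\se\dots\se V_p=V$. The groupoid of flags of
total rank $n$ is equivalent to the action groupoid of $\GL_n$ on the flags in
$R^n$. Hence (\cite[\S3]{Rog}, cf.\ \cite{Q})
\[
Q_n/Q_{n-1}\simeq(E\GL_n)_+\wedge_{\GL_n}\DD(R^n).
\]
In particular $Q_1\simeq S^1\wedge(\BB\rr)_+$, where $\BB$ denotes the
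classifying space. The reduced normalized chain complex of $\DD(V)$ is the
augmented chain complex of $\TT(V)$, shifted by two. So Lemma~\ref{ST} gives
\begin{equation}\label{gr}
H_i(Q_n,Q_{n-1})\simeq H_{i-n}(\GL_n,\St_n).
\end{equation}
On the filtration quotients, $\oplus$ is induced by the sum of flags
$\DD(V)\wedge\DD(V')\arr\DD(V\oplus V')$. By the Eilenberg-Zilber formula this
map induces the shuffle product of Steinberg modules. We define
\[
\ppp'(R):=\coker\big(H_4(Q_1\times Q_1)\overset{\oplus}{\arr}H_4(Q)
\arr H_4(Q,Q_1)\big).
\]

\begin{lem}\label{pprime}
We have $H_i(Q,Q_1)=0$ for $i\leq 2$, and
$H_3(Q,Q_1)\simeq H_1(\GL_2,\St_2)$. There is a natural surjection
$\ppp(R)\arr\ppp'(R)$, which is an isomorphism if $|k|\geq 3$.
\end{lem}
\begin{proof}
By \eqref{gr} and Theorem~\ref{St-hom}(i), $H_i(Q,Q_2)=0$ for $i\leq 4$ and
$H_i(Q,Q_3)=0$ for $i\leq 5$. Together with Lemma~\ref{rank2} this gives the
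first two claims, and an exact sequence
\[
H_5(Q_3,Q_2)\overset{d}{\arr}H_4(Q_2,Q_1)\arr H_4(Q,Q_1)\arr 0 .
\]
The group $H_4(Q_1\times Q_1)$ maps onto $\tilde H_4(Q_1\wedge Q_1)=H_2(T_2)$.
Let $I$ be its image in $H_4(Q_2,Q_1)=H_2(\GL_2,\St_2)$. By Lemma~\ref{rank2}
the quotient by $I$ is $\ppp(R)$. This gives the surjection. It remains to show
that the image of $d$ lies in $I$ when $|k|\geq 3$.

Put $P_3=Q_2\times Q_1$, $P_2=(Q_2\times Q_0)\cup(Q_1\times Q_1)$ and
$P_1=Q_1\vee Q_1$. Block sum is a map of triples
$(P_3,P_2,P_1)\arr(Q_3,Q_2,Q_1)$. We have $P_3/P_2=(Q_2/Q_1)\wedge Q_1$, so
$H_5(P_3,P_2)\arr H_5(Q_3,Q_2)$ is surjective by Theorem~\ref{St-hom}(ii).
Consider the boundary map
\[
H_5(P_3,P_2)\arr H_4(P_2,P_1)=H_4(Q_2,Q_1)\oplus\tilde H_4(Q_1\wedge Q_1).
\]
Its first component vanishes, because the first projection is a map of triples
$(P_3,P_2,P_1)\arr(Q_2,Q_2,Q_1)$. Block sum maps the second summand to $I$.
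\end{proof}

For an abelian group $A$, the stable homotopy $\pi_*^s(\BB A_+)$ is a graded
commutative ring under the Pontryagin product. We identify $\pi_*^s(\BB A)$
with the kernel of the augmentation $\pi_*^s(\BB A_+)\arr\pi_*^s$. The
inclusion $Q_1\se Q$ induces the usual ring homomorphism
$\pi_*^s((\BB\rr)_+)\arr K_*(R)$. We denote its restriction to
$\pi_*^s(\BB\rr)$ by $\iota$. It identifies $\pi_1^s(\BB\rr)=\rr$ with
$K_1(R)$, so it sends products of elements of degree one to symbols.

\begin{prp}\label{homotopy}
There is a natural exact sequence
\[
\pi_3^s(\BB\rr)\overset{\iota}{\arr}K_3(R)\arr\ppp'(R)
\overset{\delta}{\arr}\pi_2^s(\BB\rr)\overset{\iota}{\arr}K_2(R)\arr 0 .
\]
\end{prp}
\begin{proof}
We have $Q_1\simeq S^1\vee Y$, where $Y$ is the unreduced suspension of
$\BB\rr$ and $S^1$ is the loop given by the module $R$. This loop generates
$\pi_1(Q)=\z$. So if $\tilde Q$ is the universal cover of $Q$, then
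$\oplus:S^1\times\tilde Q\arr Q$ is a homotopy equivalence. The map $Y\arr Q$
lifts to $\tilde Q$ and extends to an infinite loop map
\[
\WW:=\Omega^\infty\Sigma^\infty Y\arr\tilde Q,
\]
which induces $\iota$ on homotopy groups. Put $\ZZ=S^1\times\WW$. We get maps
$Q_1\arr\ZZ\arr Q$ whose composite is the inclusion. We replace maps by
inclusions when forming relative groups.

The space $Y$ is simply connected. By Freudenthal's theorem, the map from the
James construction $JY\simeq\Omega\Sigma Y$ to $\WW$ is $4$-connected. Also
$\tilde H_*(JY)=\bigoplus_{m\geq 1}\tilde H_*(Y^{\wedge m})$. Hence
$H_i(Y)\simeq H_i(\WW)$ for $i\leq 3$, and the sum map
$H_4(Y\times Y)\arr H_4(\WW)$ is surjective. The K\"unneth formula now gives
the following two facts.

(a) $H_i(\ZZ,Q_1)=0$ for $i\leq 2$, and
$H_3(\ZZ,Q_1)=H_1(S^1)\otimes H_2(Y)=\rr$. The image of $u\in\rr$ in
$H_3(Q,Q_1)$ is $\pm\,\diag(1,u)\otimes[e_1,e_2]$. So
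$H_3(\ZZ,Q_1)\arr H_3(Q,Q_1)$ is an isomorphism, by Lemma~\ref{rank2}.

(b) $H_4(\ZZ)\arr H_4(\ZZ,Q_1)$ is surjective, and $H_4(\ZZ)$ is generated by
the images of $H_4(Y\times Y)$ and $H_4(S^1\times Y)$. Since $\oplus$ is
homotopy commutative, $H_4(\ZZ)$ and $H_4(Q_1\times Q_1)$ have the same image
in $H_4(Q)$.

By Lemma~\ref{pprime} and the exact sequence of the triple $(Q,\ZZ,Q_1)$, we
get $H_i(Q,\ZZ)=0$ for $i\leq 3$ and $H_4(Q,\ZZ)=\ppp'(R)$. On the other hand
\[
H_i(Q,\ZZ)=H_i(\tilde Q,\WW)\oplus H_{i-1}(\tilde Q,\WW),
\]
and both $\tilde Q$ and $\WW$ are simply connected. By the relative Hurewicz
theorem, $\pi_3(\tilde Q,\WW)=0$ and $\pi_4(\tilde Q,\WW)\simeq\ppp'(R)$. The
required sequence is the homotopy sequence of this pair. All constructions
commute with extension of scalars.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable homotopy of the group of units}\label{sec-units}
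%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now identify the remaining terms of Proposition~\ref{homotopy} and the map
$\delta$. For an abelian group $A$, let $T(A)$ be the quotient of
$\pi_3^s(\BB A)$ by the subgroup generated by the products $a\cdot b\cdot c$
with $a,b,c\in A=\pi_1^s(\BB A)$. We put
\[
T_R:=T(\rr).
\]
The generator $\sigma$ of $\Sigma_2$ acts on the tensor square of a chain
complex as minus the usual symmetry. This defines actions on $A\otimes A$ and
on $\tors(A,A)$, and a subscript $\sigma$ denotes coinvariants.

\begin{lem}\label{TA}
{\rm (i)} The product induces an isomorphism
$(A\otimes A)_\sigma\simeq\pi_2^s(\BB A)$.

{\rm (ii)} There is a natural exact sequence
\[
0\arr\tors(A,A)_\sigma\arr T(A)\arr H_1(\Sigma_2,A\otimes A)\arr 0 .
\]
Its terms do not change if $A$ is replaced by its torsion subgroup. In the
last term $A$ may be replaced by its $2$-primary torsion subgroup.

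{\rm (iii)} The group $T(\z/n)$ is cyclic, of order $n$ for odd $n$ and $2n$
for even $n$. The inversion of $A$ acts trivially on $T(A)$.
\end{lem}
\begin{proof}
Suppose first that $A$ is free, with an ordered basis. Then $\pi_*^s(\BB A_+)$
is a free $\pi_*^s$-module on the increasing products of basis elements. We
have $a\cdot a=\eta a$, because the Hopf construction on the multiplication of
$S^1$ is the Hopf map $\eta$. Since $\eta$ and $\eta^2$ generate $\pi_1^s=\z/2$
and $\pi_2^s=\z/2$, we get (i) and $T(A)=0$ in this case.

In general, let $P=(P_1\arr P_0)$ be a free resolution of $A$, and let
$A_\bullet$ be the corresponding simplicial abelian group. There is a spectral
sequence
\[
E^2_{p,q}=\pi_p\big(\pi_q^s(\BB A_\bullet)\big)\Rightarrow\pi_{p+q}^s(\BB A),
\]
with $E^2_{p,0}=0$ for all $p$ and $E^2_{p,1}=0$ for $p>0$. So
$\pi_2^s(\BB A)=E^2_{0,2}=(A\otimes A)_\sigma$. Moreover $E^\infty_{0,3}$ is the
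subgroup generated by the triple products. Hence
\[
T(A)=E^2_{1,2}=\pi_1\big((A_\bullet\otimes A_\bullet)_\sigma\big).
\]
Each $A_p\otimes A_p$ is a sum of free $\Sigma_2$-modules and sign modules, so
$H_1(\Sigma_2,A_p\otimes A_p)=0$. The shuffle map is an equivariant
quasi-isomorphism. Therefore
\[
T(A)\simeq H_1(\Sigma_2,A_\bullet\otimes A_\bullet)
\simeq H_1(\Sigma_2,P\otimes P),
\]
naturally in $A$. In particular the inversion acts trivially. The
hyperhomology spectral sequence gives the sequence in (ii), except for the
injectivity of its first map.

For the remaining claims we may assume that $A$ is finitely generated, since
all functors involved commute with filtered colimits. Write $A$ as a sum of
cyclic groups $A_i$, with resolutions $P^i$. Then $P\otimes P$ is the sum of the
complexes $P^i\otimes P^i$ and of the complexes induced from $P^i\otimes P^j$,
$i<j$. Each of the latter contributes $\tors(A_i,A_j)$ to the first two terms
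of (ii), and nothing to the third. If $A_i=\z$, then $P^i\otimes P^i$
contributes nothing. If $A_i=\z/n$, then $H_1(\Sigma_2,P^i\otimes P^i)$ is the
middle homology of
\[
(P^i\otimes P^i)_\sigma=
\big(\z\overset{2n}{\longrightarrow}\z\overset{n}{\longrightarrow}\z/2\big),
\]
and a generator of $\tors(A_i,A_i)=\z/n$ goes to the class of $2$, which has
order $n$. All claims follow.
\end{proof}

We use Lemma~\ref{TA}(i) and Lemma~\ref{pprime} to regard $\delta$ as a natural
map $\ppp(R)\arr(\rr\otimes\rr)_\sigma$.

\begin{lem}\label{lambda}
There is a sign, independent of $R$ and $a$, such that
$\delta[a]=\pm\,a\otimes(1-a)$ whenever $a,1-a\in\rr$.
\end{lem}
\begin{proof}
Let $\Lambda=\z[x,x^{-1},y^{-1}]$ with $y=1-x$, and let $F=\q(x)$. By unique
factorization, $F^\times=\Lambda^\times\times\bigoplus_\pi\pi^\z$, where $\pi$
runs over representatives of the prime elements of $\Lambda$. For each $\pi$
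the element $[x]\in\ppp(F)$ comes from the local ring $\Lambda_{(\pi)}$. So
$\delta[x]$ is fixed by the projection of $F^\times$ that kills the factor
$\pi^\z$. Hence $\delta[x]$ lies in the direct summand
$(\Lambda^\times\otimes\Lambda^\times)_\sigma$.

Put $\kappa(u)=u\otimes(-u)$. This is a homomorphism in $u$, and $2\kappa=0$.
Since $\Lambda^\times=\{\pm1\}\times x^\z\times y^\z$, the above summand is
generated by $x\otimes y$, $\kappa(x)$, $\kappa(y)$ and the three elements
$x\otimes(-1)$, $y\otimes(-1)$, $(-1)\otimes(-1)$ of order two. The first three
generators vanish in $K_2(F)$. The last three have $\F_2$-independent images,
as one sees from the tame symbols at $x=0$ and $x=1$ and from a real embedding
of $F$. Since $\iota\delta=0$, we get
\[
\delta[x]=m\,(x\otimes y)+\epsilon_1\kappa(x)+\epsilon_2\kappa(y),
\qquad m\in\z,\quad\epsilon_1,\epsilon_2\in\z/2 .
\]
For a prime ideal $\mathfrak q$ of $\Lambda$, the group
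$\Lambda_{\mathfrak q}^\times$ is a direct summand of $F^\times$. So the same
formula holds over $\Lambda_{\mathfrak q}$. Every homomorphism $\Lambda\arr R$
factors through some $\Lambda_{\mathfrak q}$. By naturality the formula holds
for all $R$, with $a$ and $1-a$ in place of $x$ and $y$.

Now apply $\delta$ to the relation \eqref{five} over the field $\q(a,b)$. The
terms with coefficient $m$ cancel, because $\lambda$ is well defined. For a
discrete valuation $v$, the map $u\otimes u'\mt v(u)v(u')\in\z/2$ sends
$\kappa(u)$ to $v(u)$. The valuation at $a-b$ gives $3\epsilon_2=0$, and then
the valuation at $a$ gives $3\epsilon_1=0$. So $\epsilon_1=\epsilon_2=0$.

Finally, $x\otimes y$ vanishes in $K_2(F)$, so it lies in the image of $\delta$
and is divisible by $m$. As it generates an infinite cyclic direct summand of
$(F^\times\otimes F^\times)_\sigma$, we have $m=\pm1$.
\end{proof}

Thus $\lambda:=\pm\delta$ is a natural homomorphism
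$\ppp(R)\arr(\rr\otimes\rr)_\sigma$, defined for every local ring, with
$\lambda[a]=a\otimes(1-a)$. For $|k|\geq 3$ it is determined by this formula.
Its kernel is the Bloch group $B(R)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bloch-Wigner exact sequence}\label{sec-BW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the exactness on the left we need two results of Suslin. First, the
Hurewicz map $K_3(R)\arr H_3(\SL(R))$ is surjective with kernel
$\{-1\}\cdot K_2(R)$ \cite[\S5]{Sus}. The group $K_2(R)$ is generated by
symbols (for instance by Proposition~\ref{homotopy} and Lemma~\ref{TA}(i)). So
there is a natural map $H_3(\SL(R))\arr K_3^\ind(R)$, and
$\zeta\mt\diag(\zeta,\zeta^{-1})$ induces
\[
j:H_3(\mu(R))\arr K_3^\ind(R).
\]
Second, for an algebraically closed field $F$ the map $j$ is injective on
$H_3(\mu(F))\simeq\tors(\mu(F),\mu(F))$ (\cite[\S5]{Sus}; it is stated in this
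form in \cite[Theorem~6.1]{M17}).

\begin{thm}[Bloch-Wigner exact sequence]\label{main}
Let $R$ be a commutative local ring whose residue field has at least three
elements. There is a natural exact sequence
\[
T_R\overset{\iota}{\arr}K_3^\ind(R)\arr\ppp(R)\overset{\lambda}{\arr}
(\rr\otimes\rr)_\sigma\arr K_2(R)\arr 0,
\]
and $T_R$ is an extension
\[
0\arr\tors(\mu(R),\mu(R))_\sigma\arr T_R\arr
H_1(\Sigma_2,\mu_{2^\infty}(R)\otimes\mu_{2^\infty}(R))\arr 0 .
\]
Suppose in addition that some homomorphism from $R$ to a field is injective on
$\mu(R)$. Then $T_R\simeq\tors(\mu(R),\mu(R))^\sim$, and the sequence
\[
0\arr\tors(\mu(R),\mu(R))^\sim\overset{\iota}{\arr}K_3^\ind(R)\arr B(R)\arr 0
\]
is exact. In this case $2\iota=j\circ h$, where $h$ is the projection onto
$\tors(\mu(R),\mu(R))\simeq H_3(\mu(R))$.
\end{thm}
\begin{proof}
By Lemma~\ref{pprime} we have $\ppp'(R)=\ppp(R)$. The map $\iota$ sends the
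subgroup generated by the triple products onto the subgroup of $K_3(R)$
generated by the symbols. So the first two sequences follow from
Proposition~\ref{homotopy} and Lemmas \ref{TA} and \ref{lambda}.

Now let $R\arr F$ be injective on $\mu(R)$, where $F$ is a field, which we may
take to be algebraically closed. Then $\mu(R)$ is a union of finite cyclic
groups $\mu_n$, and $T_R$ is the colimit of the groups $T(\mu_n)$. The Hurewicz
map induces
\[
h:T(\mu_n)\arr H_3(\mu_n)\simeq\z/n .
\]
It is surjective, since a generator is represented by a three-dimensional lens
space, which is parallelizable.

We show that $j\circ h=2\iota$. Let $f:\BB\mu_n\arr\BB\SL(R)^+$ be induced by
$\zeta\mt\diag(\zeta,\zeta^{-1})$. The infinite loop structure of
$\BB\SL(R)^+$ gives a retraction $\theta$ of the stabilization map
$K_3(R)\arr\pi_3^s(\BB\SL(R)^+)$. The stabilization map is surjective, because
the space is simply connected. So $\theta$ is its inverse, and commutes with
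the Hurewicz maps. Therefore $\theta f_*$ induces $j\circ h$. As a map to
$\BB\GL(R)^+$, the map $f$ is the sum of the maps given by $\zeta$ and by
$\zeta^{-1}$. The inversion acts trivially on $T(\mu_n)$, so $\theta f_*$ also
induces $2\iota$.

The group $H_3(\mu_n)$ injects into $H_3(\mu(F))$, and hence into
$K_3^\ind(F)$. So $j$ is injective on it. If $t$ generates $T(\mu_n)$, it
follows that $2\iota(t)$ has order $n$. For even $n$ this forces $\iota(t)$ to
have order $2n$, and for odd $n$ its order is at least $n$. By
Lemma~\ref{TA}(iii), $\iota$ is injective on every $T(\mu_n)$, and hence on
$T_R$.

In particular $T_R$ is the union of the cyclic groups $T(\mu_n)$. The
surjection $h:T_R\arr\tors(\mu(R),\mu(R))$ has kernel $\z/2$ if some $n$ is
even, and is bijective otherwise. In the first case it does not split, because
$T_R$ has only one element of order two.
\end{proof}

\begin{rem}
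(i) The map $K_3^\ind(R)\arr\ppp(R)$ is given by cross-ratios, as in \cite{Sus}
and \cite{M17}. Indeed, its composite with $H_3(\SL_2(R))\arr K_3^\ind(R)$ is
induced by the inclusion of $1$-simplices $S^1\wedge(\BB\GL_2)_+\arr Q_2$.
Under \eqref{gr} this inclusion induces the connecting homomorphism
$H_3(\GL_2)\arr H_2(\GL_2,\St_2)$ of $0\arr\St_2\arr C_0\arr\z\arr 0$. So, up
to sign, the composite is the usual edge homomorphism of the complex
$C_\bullet$.

(ii) The hypothesis $|k|\geq 3$ was used only to identify $\ppp'(R)$ with
$\ppp(R)$. For $k=\F_2$ the theorem holds with $\ppp(R)$ replaced by its
quotient $\ppp'(R)$, and $B(R)$ by its image in this quotient.
\end{rem}

The first corollary was proved for $|k|\geq 5$ in
\cite[Proposition~3.6]{M17}, following van der Kallen's theorem for $|k|>5$.
Presentations of $K_2$ for smaller residue fields were also studied by Kolster
\cite{Kol}, and we claim no priority for it. The second corollary extends
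\cite[Corollary~6.3]{M17}, where $|k|>9$.

\begin{cor}
If $|k|\geq 3$, then $K_2(R)$ is the quotient of $(\rr\otimes\rr)_\sigma$ by
the elements $a\otimes(1-a)$ with $a,1-a\in\rr$.
\end{cor}
\begin{proof}
This follows from Theorem~\ref{main}, since the $[a]$ generate $\ppp(R)$.
\end{proof}

\begin{cor}
Let $R$ be a discrete valuation ring with fraction field $K$ and $|k|\geq 3$.
If $k$ is finite or has the same characteristic as $K$, then
$B(R)\simeq B(K)$.
\end{cor}
\begin{proof}
Under these hypotheses $K_3^\ind(R)\simeq K_3^\ind(K)$
\cite[Theorem~2.1]{H17}. Since $\mu(R)=\mu(K)$, it remains to compare the
sequences of Theorem~\ref{main} for $R$ and $K$.
\end{proof}

We finish by showing that neither hypothesis of the theorem can be omitted.

\begin{exa}\label{ex-F2}
Let $R=\F_2[s,t]_{(s,t)}$, with fraction field $F$. We show that there is no
surjective homomorphism $K_3^\ind(R)\arr B(R)$. By Geisser and Levine
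\cite{GL}, for a local ring of a smooth variety over a perfect field of
characteristic $p$, the group $K_n/p$ embeds in $\Omega^n$. Here $\Omega^3_R=0$,
so $K_3(R)/2=0$. It therefore suffices to prove that $B(R)/2\neq 0$.

For a point $z$ of $R^2$ with reduction $0$, $1$ or $\infty$, let
$\nu(z)\in\mmm/\mmm^2$ be the class of $z$, $z-1$ or $1/z$, respectively.
Define
\[
\omega:C_2\arr\mathrm{Sym}^3_{\F_2}(\mmm/\mmm^2),\qquad
(z_0,z_1,z_2)\mt\nu(z_0)\nu(z_1)\nu(z_2).
\]
Let $g\in\GL_2$. All units of $R$ are congruent to $1$, so $\nu(gz)-\nu(z)$
depends only on $g$ and $\bar z$. The three entries of a generator of $C_2$
have the reductions $0,1,\infty$ in some order. Hence $\omega g-\omega$ is a
sum of functions, each depending only on the two entries with two prescribed
reductions. Such a function factors through $\partial:C_2\arr C_1$, because its
values are killed by $2$. So $\omega$ induces a homomorphism on $\ppp(R)$.

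The involution $g(z)=(z+s)/(tz+1)$ exchanges $0$ with $s$, and $\infty$ with
$1/t$. Consider the cycle
\[
\beta=\big((0)-(s)\big)*\big((\infty)-(1/t)\big)*\big((1)-(g(1))\big)\in Z_2,
\]
where $*$ is concatenation. (It is an octahedron, of the kind studied in
\cite{HF2}.) We have $g\beta=-\beta$, so $2\beta=0$ in $\ppp(R)$. Moreover
$\omega(\beta)=st(s+t)\neq 0$.

The group $\rr$ is free abelian, so the $2$-torsion element $\lambda(\beta)$
equals $u\otimes u$ for some $u\in\rr$. Put
\[
\psi=(0,\infty,u)+(\infty,0,u)-(0,\infty,1)-(\infty,0,1)\in Z_2 .
\]
Then $\omega(\psi)=0$. If $u=1$, then $\psi=0$. Otherwise the image of $\psi$
in $\ppp(F)$ is $[u]+[u^{-1}]$, and $\lambda$ sends this to
$u\otimes(-u)=u\otimes u$. Since $\rr$ is a direct summand of $F^\times$, we get
$\lambda(\psi)=u\otimes u$ over $R$ as well. Thus $\beta-\psi\in B(R)$ and
$\omega(\beta-\psi)\neq 0$.
\end{exa}

\begin{exa}\label{ex-dual}
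Let $R=\F_q[\varepsilon]/(\varepsilon^2)$, where $q=p^d$ and $d\geq 4$. The
$p$-primary part of $\mu(R)$ is $(\z/p)^d$. By the proof of Lemma~\ref{TA}, the
$p$-primary part of $\tors(\mu(R),\mu(R))_\sigma$ has order $p^{d(d+1)/2}$. On
the other hand $K_3(\F_q)$ has order $q^2-1$, and the relative group
$K_3(R,(\varepsilon))$ has order $q^2=p^{2d}$ \cite{HM}. Since $d(d+1)/2>2d$, no
group containing $\tors(\mu(R),\mu(R))_\sigma$ embeds in $K_3^\ind(R)$. So
$T_R\arr K_3^\ind(R)$ is not injective. In particular the question of
\cite{CH} on $K_3^\ind$ has a negative answer for general local rings, even
with large residue fields.
\end{exa}

\end{document}
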